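# Non-Monetary Mechanism Design without Priors: Optimal Regret with the Fewest Audits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a planner who allocates one item in each of $T$ rounds among $K$ strategic agents. The planner has neither money nor priors, but may audit the winner after allocating. Dai, Blanchard and Jaillet obtained regret $K^2$ with $O(K^3\log T/c)$ audits, assuming that some agent's utility is always at least $c$. Their lower bounds are $\Omega(K)$ regret and $\Omega(1)$ audits.

We close both gaps. For arbitrary utility distributions, our mechanism has a Perfect Bayesian Equilibrium with $O(K)$ regret and $O(K\log(2+T/K))$ expected audits. We prove that this many audits are necessary for $O(K)$ regret when $T/K$ is large, even with known priors. More generally, regret $R$ costs $\Theta(K\log(KT/R^2))$ audits over a range that, for fixed $K$, extends up to order $\sqrt T$.

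Algorithmically, we let agents *claim* the item openly at a small risk of elimination, which removes the gain from false bids. Analytically, we select an equilibrium by vanishing lying costs and count audits with a logarithmic potential.

## 1 Introduction

An organization that shares a scarce resource among its members often cannot charge for it. Members then have every reason to overstate their needs. The organization can check afterwards how useful an allocation was, and refuse future requests from anyone who exaggerated. Such checks are expensive, and they cannot undo the allocation.

Dai, Blanchard and Jaillet (2025), henceforth DBJ, showed that a few checks go a long way. Their mechanism `AdaAudit` loses an amount of welfare independent of the horizon while auditing logarithmically often. They left open the right dependence on the number of agents, whether a constant number of audits could suffice, and the shape of the trade-off. We address these together:

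> ***(Q): What is the least achievable welfare loss, and how many audits does it take?***

### 1.1 Setup: Repeated Allocation with Ex-Post Audits

In each round, agents draw private utilities from distributions that they know and the planner does not. The planner collects reports, allocates the item, and may then learn the winner's utility. We measure the welfare regret $\mathfrak R_T$ and the expected number of audits $\mathfrak B_T$ at an equilibrium. The model and solution concept are those of DBJ's main theorem.

### 1.2 Our Contributions

The table compares the bounds for large $T/K$.

| | Regret | Audits | Distributions |
|---|---|---|---|
| DBJ, upper bound | $K^2$ | $O(K^3\log T/c)$ | one utility is always $\ge c$ |
| DBJ, lower bounds | $\Omega(K)$ | $\Omega(1)$ for low regret | known to the planner |
| **Theorem 1** | $O(K)$ | $O(K\log(T/K))$ | arbitrary |
| **Theorem 8** | if $O(K)$ | then $\Omega(K\log(T/K))$ | known to the planner |

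- **Optimal Regret and Audits.** Our mechanism `ClaimAudit` saves a factor of order $K$ in regret and $K^2/c$ in audits, and needs no lower bound on utilities. As in `AdaAudit`, side messages affect only audit probabilities.
- **Hardness Results.** Every low-regret mechanism needs logarithmically many audits per agent. In particular, constant regret with constantly many audits is impossible.
- **The Trade-Off.** A second mechanism attains any regret $R\ge 28K$ with $O(K\log(1+KT/R^2))$ audits (Theorem 9). This is optimal over the range in Corollary 10.

We have not optimized constants.

## 2 Related Literature

### 2.1 Repeated Allocation without Money

With known priors, promised utilities (Spear and Srivastava, 1987) can replace payments (Balseiro, Gurkan and Sun, 2019). Blanchard and Jaillet (2024) obtain regret $O(\sqrt T)$ for each fixed instance without audits, and show that this rate can be tight. Our second mechanism combines promised utilities with audits, second prices (Vickrey, 1961), and cross-checking of commonly known information (Maskin, 1999). Without priors, Csóka (2025, 2026) secures a fair-share utility level for each agent. That benchmark differs from first-best welfare.

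### 2.2 Allocation with Costly Verification

Costly verification goes back to Townsend (1979). Ben-Porath, Dekel and Lipman (2014) and Mylovanov and Zapechelnyuk (2017) study one-shot allocation with verification and known priors. Li and Chen (2026) study a dynamic queueing version.

DBJ is the closest work, and we take several ideas from it:

- permanent elimination, with audit rates inversely proportional to future utility;
- using the agents' knowledge of one another to calibrate those rates;
- an auxiliary game with certain detection, analyzed through a truthful deviation;
- two-point hard instances, in which an agent imitates a higher type.

Our existence argument follows Milgrom and Weber (1985). Small preferences for honesty are a known tool in implementation theory (Dutta and Sen, 2012). Our lower bound uses the principle that incentives require variation in continuation payoffs (see Sugaya and Wolitzky, 2023).

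## 3 Setup: Prior-Free Allocation with Audits

There are $K\ge2$ agents and $T$ rounds. The distributions $\mathcal U_1,\dots,\mathcal U_K$ on $[0,1]$ are common knowledge among the agents. The planner commits to a mechanism without knowing them. Round $t$ has four steps.

1. Each agent $i$ privately observes $u_{t,i}\sim\mathcal U_i$, independently across agents and rounds.
2. The agents simultaneously send reports $v_{t,i}\in[0,1]$.
3. The planner chooses a winner $i_t\in[K]\cup\{0\}$ and an audit decision $o_t\in\{0,1\}$, possibly at random. An audit reveals $u_{t,i_t}$. The choice $i_t=0$ discards the item, and $u_{t,0}=0$.
4. Reports, decisions and audit outcomes become public. Each agent then sends a public answer from a message space fixed by the mechanism.

Agent $i$ maximizes $\mathbb E\sum_t u_{t,i}\mathbf 1[i_t=i]$. A strategy profile is a *Perfect Bayesian Equilibrium* (PBE) if no unilateral deviation is profitable from any possible history at the start of any round. The planner's objectives are

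$$
\mathfrak R_T=\mathbb E\sum_{t=1}^T\Big(\max_i u_{t,i}-u_{t,i_t}\Big),\qquad \mathfrak B_T=\mathbb E\sum_{t=1}^T o_t .
$$

Ties are broken by agent index throughout.

## 4 A Mechanism with Optimal Regret and Audits

### 4.1 The `ClaimAudit` Mechanism and Main Result

Let $N=\lceil T/K\rceil$ and $\ell(x)=\min(\lfloor Nx\rfloor,N-1)$, so that $\ell(x)\le Nx\le\ell(x)+1$. The report $v=1$ is a *claim*. A report $v<1$ is a *bid* of level $\ell(v)$, and a bid of level $0$ is a *pass*. Bids are ranked lexicographically by (level, index). For integers $k\ge 0$, put

$$e_k=\min(1,k^2/36).$$

> **Algorithm 1: `ClaimAudit`.** Start with alive set $A=[K]$ and stake vector $s=0$. In each round, consider only the reports of agents in $A$.
>
> 1. If $k\ge1$ agents claim, give the item to a uniformly random claimant. With probability $e_k$, audit that claimant and remove them from $A$, whatever the audit shows.
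> 2. Otherwise, let the highest-ranked bid be agent $i$'s, of level $b$. If $b=0$ or $A=\emptyset$, discard the item. If $b\ge1$, give it to $i$ and audit with probability $\min(1,b/s_i)$, read as $1$ when $s_i=0$. Remove $i$ from $A$ if the audit shows $\ell(u_{t,i})<b$.
> 3. Ask each of the $K$ agents for a vector in $\{0,\dots,NT\}^K$. The next round's $s$ is the coordinatewise minimum of the answers.

**Theorem 1 (Main Theorem).** *For all $K\ge2$, all $T$, and all distributions on $[0,1]$, `ClaimAudit` has a PBE with*

$$
\mathfrak R_T\le 285K,\qquad \mathfrak B_T\le 178K+4K\ln\big(1+\lceil T/K\rceil^2\big).
$$

### 4.2 Claims in Place of Lies

Suppose every winner is audited. Each agent can still steal one item before being eliminated, and a false bid can be placed so that it mostly hurts one particular rival. Allowing for $K-1$ thefts from each of $K$ agents gives the bound $K^2$.

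A claim cannot be aimed in this way, because it overrides all bids whatever their levels. Its expected harm, summed over the rivals, is at most $1$. We therefore want agents to prefer claiming to lying.

One obstacle is that agent $i$ may gain from a rival's elimination, and $i$'s claim could prevent it. We choose $e_k$ so that each claimant's risk $e_k/k$ *increases* with $k$ while $k$ is small. When claims are scarce, joining them does not protect rivals on average. When claims are frequent, agents are eliminated quickly, so such rounds are few.

### 4.3 Audits Proportional to Bid over Stake

In equilibrium, $s_i/N$ is agent $i$'s continuation value, rounded down. An exaggerated bid of level $b$ gains at most $b/N$, so audit probability $b/s_i$ deters it. Scaling by $b$ is what removes the constant $c$.

The planner uses the smallest announced stake, so no single agent can weaken the audits. An agent who strengthens them changes no allocation. These announcements replace the one-bit flags of `AdaAudit`.

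## 5 Analysis: An Auxiliary Game with Few False Bids

### 5.1 Defining the Auxiliary Game

The *auxiliary game* is `ClaimAudit` with $s$ fixed at $0$. Its state is $(t,A)$. We construct strategies $\sigma^{t,A}$ and values $V_i(t,A)\in[0,T]$ backward in time. We set $V_i(T+1,\cdot)=0$, and $V_i(t,A)=0$ for $i\notin A$.

Given $V(t+1,\cdot)$, let $G(t,A,s)$ be the one-round game with stakes $s$ in which agent $i$ receives

$$u_i\mathbf 1[i\text{ wins}]+V_i(t+1,A'),$$

where $A'$ is the next alive set. A bid of level $b$ by type $u$ is an *overbid*, *honest*, or an *underbid* according as $b>\ell(u)$, $b=\ell(u)$, or $b<\ell(u)$. The *$\gamma$-game* charges an additional $2\gamma$ for an overbid and $\gamma$ for an underbid. These charges appear only in the analysis.

**Lemma 2 (Existence).** *For every $\gamma\ge0$, the $\gamma$-game has an equilibrium. Some equilibrium of $G(t,A,s)$ is a weak limit of equilibria of $\gamma$-games with $\gamma\downarrow0$. Along this sequence, each agent's probabilities of claiming, overbidding and underbidding converge.*

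*Proof.* A strategy is a measurable map from types to distributions on the $N+1$ actions. Agent $j$'s strategies form a convex subset of $L^2(\mathcal U_j;\mathbb R^{N+1})$ that is compact and metrizable in the weak topology. Expected payoffs are polynomials in $\gamma$ and the weakly continuous quantities

$$\int\mathbf 1[\ell(u)=l]\,\sigma_j(a\mid u)\,d\mathcal U_j(u),\qquad \int u\,\sigma_j(a\mid u)\,d\mathcal U_j(u).$$

Each agent's payoff is affine in their own strategy.

By the Fan–Glicksberg fixed-point theorem (Glicksberg, 1952), an equilibrium exists whenever strategy sets are nonempty compact convex subsets of locally convex Hausdorff spaces and payoffs are continuous and concave in one's own strategy. Compactness and continuity give the remaining assertions. ∎

After changes on null sets, we may assume that every type best responds in these equilibria.

Let $\sigma^{t,A}$ be a limit equilibrium of $G(t,A,0)$ from Lemma 2, and let $V_i(t,A)$ be its payoffs. By backward induction, $V_i(t,A)$ is the most that $i$ can obtain from $(t,A)$ in the auxiliary game when the rivals follow $\sigma$.

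Let $\lambda_j(t,A)$ be the probability that $j$ claims under $\sigma^{t,A}$, with $\lambda_j=0$ for $j\notin A$. We call a state, and a round played in it:

- *calm* if $\sum_j\lambda_j<2$, and *busy* otherwise;
- *early* if $T-t\ge104K$;
- *clean* if it is both calm and early.

For $k\ge1$, write $\varepsilon_k=e_k/k$ for the elimination risk of each of $k$ claimants. Every nonnegative integer random variable $Y$ with $\mathbb EY\le2$ satisfies

$$
\mathbb E\frac1{Y+1}\ge\frac13,\qquad \frac1{108}\le\mathbb E\,\varepsilon_{Y+1}\le\frac1{12},\qquad \mathbb E[e_{Y+1}-e_Y]\le\frac5{36},\tag{1}
$$

$$
\mathbb E[\varepsilon_{Y+2}-\varepsilon_{Y+1}]\ge0.\tag{2}
$$

For (1), use Jensen's inequality, $\frac1{36k}\le\varepsilon_k\le\frac k{36}$, and $e_{k+1}-e_k\le\frac{2k+1}{36}$. For (2), the increment equals $\frac1{36}$ when $Y\le4$ and is at least $-\frac1{42}$ otherwise, while $\Pr(Y\ge5)\le\frac25$.

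### 5.2 Counting Claims and Bounding Continuation Values

**Lemma 3 (Few Busy Rounds).** *Start from any state, and let all agents except $i$ follow $\sigma$.*

*(a) Whatever $i$ does, the expected number of busy rounds is at most $72K$.*

*(b) If $i$ never claims, each $j\ne i$ claims in at most $108$ calm rounds in expectation.*

*Proof.* In a busy state $\sum_{j\ne i}\lambda_j\ge1$, so some rival claims with probability at least $1-\exp(-1)\ge\frac12$. Someone is therefore eliminated with probability at least $\frac1{72}$. There are at most $K$ eliminations, which proves (a).

For (b), by (1) each calm claim eliminates $j$ with conditional probability at least $\frac1{108}$, and $j$ is eliminated at most once. ∎

Fix quantiles $\tau_i\in[0,1]$ with $\Pr(u_i>\tau_i)\le\frac1{2K}\le\Pr(u_i\ge\tau_i)$.

**Lemma 4 (Value of Staying Alive).** *If $T-t\ge104K$, then $V_i(t+1,A)\ge\tau_i$ for every $A\ni i$.*

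*Proof.* Starting from $(t+1,A)$, let $i$ play as follows while alive. In calm rounds, claim with probability exactly $\frac1{2K}$, and only when $u_i\ge\tau_i$. Otherwise pass.

Let $C$ be the expected number of claims by $i$. By (1), this strategy earns at least $C\tau_i/3$ and leads to elimination with probability at most $C/12$.

Suppose $C<3$. Then $i$ survives with probability above $\frac34$. By Lemma 3(a), the expected number of calm rounds in which $i$ is alive exceeds $\frac34\cdot104K-72K=6K$. This gives $C>3$, a contradiction. ∎

### 5.3 Clean Rounds Contain No False Bids

We work in $G(t,A,0)$ with the rivals' strategies fixed. For the agent $i$ under consideration, write $V=V_i(t+1,A)$ and $V^j=V_i(t+1,A\setminus\{j\})$. Let $Y$ be the number of rivals who claim, and let $\Pi(u,a)$ be the expected payoff of action $a$ for type $u$, without charges.

**Lemma 5 (Claiming versus Overbidding).** *Suppose $\mathbb EY\le2$, and almost surely no rival makes an overbid ranked above $(b,i)$. If $\ell(u)<b$, then*

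$$\Pi(u,\mathrm{claim})-\Pi(u,b)\ge\tfrac13\min(u,V)-\tfrac5{36}V.$$

*Proof.* Condition on the rivals' types and actions. If $Y=0$, claiming yields $u+(1-e_1)V$. The overbid yields $u$ if it wins, and $V$ if it loses.

If a set $S$ of $k\ge1$ rivals claims, then claiming and bidding yield, respectively,

$$
\frac u{k+1}+(1-e_{k+1})V+\varepsilon_{k+1}\sum_{j\in S}V^j
\qquad\text{and}\qquad
(1-e_k)V+\varepsilon_k\sum_{j\in S}V^j .
$$

In both cases the difference is at least

$$
\frac{\min(u,V)}{Y+1}-(e_{Y+1}-e_Y)V+\sum_{j\text{ claims}}(\varepsilon_{Y+1}-\varepsilon_Y)V^j .
$$

Let $Y_j$ count the claimants other than $i$ and $j$. By independence, the $j$-th term of the sum has mean

$$\Pr(j\text{ claims})\,V^j\,\mathbb E[\varepsilon_{Y_j+2}-\varepsilon_{Y_j+1}],$$

which is nonnegative by (2). Now apply (1) to the first two terms. ∎

**Lemma 6 (No False Bids).** *In a clean state, under $\sigma^{t,A}$, every alive agent almost surely claims or bids honestly.*

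*Proof.* By Lemma 2, it suffices to prove this for an equilibrium of the $\gamma$-game with $\gamma>0$ whose claim probabilities sum to at most $2$.

*Step 1: only types $u>\tau_i$ overbid.* An overbid and a pass lead to different outcomes only when the overbid wins. In that event the overbid yields $u$. Passing keeps $i$ alive and yields at least $\tau_i$, by Lemma 4. The overbid also has the larger charge, so it can be optimal only if $u>\tau_i$.

*Step 2: if some type of agent $i$ overbids, then no type $u'\le\tau_i$ claims.* Let the overbid $b$ be optimal for type $u$, so $u>u'$ by Step 1. On $[0,u]$, the function

$$f(x)=\Pi(x,\mathrm{claim})-\Pi(x,b)+2\gamma$$

is affine, and $f(u)\le0$. Its slope is $\mathbb E\frac1{Y+1}-\Pr(b\text{ wins})$, which is nonnegative because a bid wins only when $Y=0$.

If the slope were zero, then almost surely $Y=0$ and $b$ would win. This would give $f=(1-e_1)V+2\gamma>0$, which is impossible. So the slope is positive and $f(u')<0$.

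*Step 3: a type $u$ that overbids has $u>V/2$.* Let $b$ be an optimal overbid. It wins with positive probability, since otherwise passing is better. The event that it wins is the intersection of the independent events

$$E_j=\{j\text{ makes a bid ranked below }(b,i)\},\qquad j\in A\setminus\{i\}.$$

Suppose that $j$ overbids within $E_j$ with positive probability, at level $b'$. Step 1 gives $b'>\ell(\tau_j)$. By Steps 1 and 2, every type $u_j\le\tau_j$ makes a bid of level at most $\ell(\tau_j)$. Hence $\{u_j\le\tau_j\}\subseteq E_j$, and

$$\Pr(j\text{ overbids}\mid E_j)\le\Pr(u_j>\tau_j\mid E_j)\le\Pr(u_j>\tau_j)\le\tfrac1{2K}.$$

For any other rival $j$, the left side is zero.

So, given that $b$ wins, with probability at least $\frac12$ no rival overbids. In that case passing would have yielded $V$. The net advantage of $b$ over passing is thus at most $\Pr(b\text{ wins})(u-V/2)-\gamma$, which forces $u>V/2$.

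*Step 4: conclusion.* Suppose overbids occur with positive probability. Take the highest-ranked pair $(b,i)$ that is used as an overbid with positive probability. By Lemma 5 and Step 3, a type using it would gain at least $\frac V6-\frac{5V}{36}+2\gamma>0$ by claiming. So there are no overbids.

Without overbids, replacing an underbid by the honest bid leaves the law of the next alive set unchanged. It weakly raises the chance of winning and saves $\gamma$. So there are no underbids either. ∎

### 5.4 Establishing the PBE

Define

$$
s_i^*(t,A)=\begin{cases}\lfloor NV_i(t+1,A)\rfloor&\text{if }(t,A)\text{ is clean},\\0&\text{otherwise.}\end{cases}
$$

The profile $\pi^*$ for `ClaimAudit` is as follows. In round $t$, agents play $\sigma^{t,A}$ if $s\le s^*(t,A)$ coordinatewise. Otherwise they play a fixed equilibrium of $G(t,A,s)$. At the end of the round, everyone announces $s^*(t+1,A')$.

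**Lemma 7 (Correspondence).** *The profile $\pi^*$ is a PBE. On its path, allocations and alive sets have the same law as in the auxiliary game under $\sigma$.*

*Proof.* We first show that for $s\le s^*(t,A)$, the profile $\sigma^{t,A}$ is an equilibrium of $G(t,A,s)$ with unchanged payoffs and transitions. Only clean states need checking, since otherwise $s=0$.

By Lemma 6 nobody overbids, so $s$ affects only the payoff of a deviator's own overbid $b$. If $b\ge s_i$, the audit is still certain and nothing changes. If $b<s_i$, winning yields

$$u+(1-b/s_i)V\le V,$$

because $u\le b/N\le bV/s_i$. Such an overbid is no better than passing.

Since $K\ge2$, the next stake vector is at most $s^*$ whatever a single agent announces. By backward induction, an agent who deviates at any history therefore faces the continuation values $V(t+1,\cdot)$. The prescribed play is an equilibrium of the resulting game $G(t,A,s)$. ∎

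### 5.5 Bounding Regret and Audits (Proving Theorem 1)

**Regret.** For $i\in S\subseteq[K]$, let $g_i^S=u_i$ if $\ell(u_i)\ge1$ and $i$'s honest bid ranks first among the honest bids of $S$. Otherwise let $g_i^S=0$. Put $\nu_i=\mathbb Eg_i^{[K]}$ and $\nu_i^j=\mathbb Eg_i^{[K]\setminus\{j\}}$. Then

$$
\mathbb E\max_iu_i-\frac1N\le\sum_i\nu_i\le1,\qquad \sum_{i\ne j}\nu_i^j\le1\quad\text{for each }j.\tag{3}
$$

Let $i$ deviate in the auxiliary game to always bidding honestly. Then $i$ is never eliminated. By Lemma 6, in a clean round $i$ collects at least

$$g_i^{[K]}-\sum_{j\in A\setminus\{i\}}\mathbf 1[j\text{ claims}]\,g_i^{[K]\setminus\{j\}}.$$

Given the state, $j$'s action is independent of $g_i^{[K]\setminus\{j\}}$. So this expression has conditional mean $\nu_i-\sum_{j\ne i}\lambda_j\nu_i^j$.

By Lemma 3(a), at most $72K+104K=176K$ rounds are not clean in expectation. With Lemma 3(b), this gives

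$$V_i(1,[K])\ge(T-176K)\,\nu_i-108\sum_{j\ne i}\nu_i^j .$$

Summing over $i$ and using (3) yields $\mathfrak R_T\le T/N+176K+108K\le285K$.

**Audits.** Audits of claimants number at most $K$. Round 1 and the rounds that are not clean contribute at most $176K+1$ in expectation. It remains to count audits of bidders in clean rounds $t\ge2$, where $s=s^*$.

Fix $i$, and let $A_t$ be the alive set in round $t$. Put

$$y_t=u_{t,i}\mathbf 1[i_t=i],\qquad V_t=V_i(t,A_t),\qquad \phi(x)=\ln(1+Nx).$$

Since $V_t=\mathbb E[y_t+V_{t+1}\mid A_t]$, Jensen's inequality and telescoping give

$$
\sum_t\mathbb E\big[\phi(y_t+V_{t+1})-\phi(V_{t+1})\big]\le\phi(V_1).\tag{4}
$$

Every bracket is nonnegative. Suppose $i$ wins a clean round $t\ge2$ with a bid $b\ge1$, so the audit probability is $p=\min(1,b/s_i)$. The bid is honest, so $Ny_t\ge b$ and $A_{t+1}=A_t$. In particular $NV_{t+1}<s_i+1$. The bracket is then at least

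$$\ln\Big(1+\frac b{s_i+2}\Big)\ge\ln\Big(1+\frac p3\Big)\ge\frac p4 .$$

By (4), these audits of $i$ number at most $4\phi(V_i(1,[K]))$ in expectation. Since $\sum_iV_i(1,[K])\le T$, concavity bounds the sum over $i$ by $4K\ln(1+NT/K)\le4K\ln(1+N^2)$. This proves Theorem 1. ∎

## 6 Hardness Results and the Regret–Audit Frontier

### 6.1 Logarithmically Many Audits Are Necessary

DBJ (Theorem 8) show that for $T\ge K$ there are distributions on which every PBE of every mechanism has regret $\Omega(K)$. The regret in Theorem 1 is therefore of optimal order. The next theorem shows that the number of audits is too.

**Theorem 8 (Lower Bound on Audits).** *Let $k=K-1$ and $R\ge k$. There are distributions, one of them the point mass at $\frac12$, with the following property. For every mechanism, even one that knows the distributions, every Nash equilibrium with $\mathfrak R_T\le R$ satisfies*

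$$
\mathfrak B_T\ge\frac k{42}\left(\log_2\max\left\{\frac T{kR^2},\ \sqrt{\frac{k^2T}{R^3}}\right\}-26\right).
$$

For $R=O(K)$ and large $T/K$, this is $\Omega(K\log(T/K))$. For fixed $K$, any bounded number of audits forces regret $\Omega(\sqrt T)$.

The proof is in Appendix A. Its idea is that an agent who is rarely audited during $n$ rounds must pay for high reports with future allocations. These payments fluctuate on the scale $\sqrt n$, which forces misallocations. So every sufficiently long dyadic block must contain an audit of that agent with constant probability.

### 6.2 Trading Regret for Audits

**Theorem 9 (Fewer Audits at Larger Regret).** *For every $d\ge1$, there is a prior-free mechanism that, for all distributions, has a PBE with truthful reports on its path and*

$$\mathfrak R_T\le28Kd,\qquad\mathfrak B_T\le8K\ln\Big(1+\frac{10T}{Kd^2}\Big).$$

The proof is in Appendix B. At $d=1$ this gives the rates of Theorem 1 again. However, this mechanism asks much more of the agents than `ClaimAudit` does. They must announce the distributions exactly, and allocation stops unless a majority agrees.

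Let $B^*(R)$ be the infimum of all $B$ for which some prior-free mechanism has, on every instance, a PBE with $\mathfrak R_T\le R$ and $\mathfrak B_T\le B$.

**Corollary 10 (The Frontier).** *Let $c_0=2^{-27}$. If $28K\le R\le c_0\max\{K^{3/4}T^{1/4},\sqrt T/K\}$, then, with universal constants,*

$$B^*(R)=\Theta\Big(K\log\frac{KT}{R^2}\Big).$$

*Proof.* Put $x=KT/R^2$, which is at least $2$ in this range. Theorem 9 with $d=R/(28K)$ gives the upper bound.

If $R\le c_0K^{3/4}T^{1/4}$, then $\sqrt{k^2T/R^3}\ge x^{1/4}/(2c_0)$. If $R\le c_0\sqrt T/K$, then $T/(kR^2)\ge x^{1/3}c_0^{-4/3}$. In either case, Theorem 8 gives $B^*(R)\ge\frac k{168}\log_2x$. ∎

## 7 Conclusion and Future Research

For large $T/K$, the optimal regret without money or priors is $\Theta(K)$, and attaining it takes $\Theta(K\log(T/K))$ audits. Knowing the priors would improve neither order in the worst case.

Three questions remain. First, the joint dependence on $K$ and $R$ is open beyond the range of Corollary 10. Second, like DBJ's main theorem, our upper bounds concern one equilibrium rather than all of them. Third, we treat only perfect audits, and we do not know the optimal rates in DBJ's noisy audit models.

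## Appendix A: Lower Bound on Audits (Theorem 8)

Fix $0<p\le\frac1{8k}$. Agent $K$ always has utility $\frac12$. Agent $i\le k$ has the *high* utility $h_i=\frac34+\frac i{4k}$ with probability $p$, and utility $\frac14$ otherwise. Fix a mechanism and a Nash equilibrium.

Let $i_t^*$ be the unique agent of highest utility in round $t$. Define

$$M=\mathbb E\sum_t\mathbf 1[i_t\ne i_t^*],\qquad M_i=\sum_t\big|\mathbf 1[i_t=i]-\mathbf 1[i_t^*=i]\big|.$$

Then $\sum_i\mathbb EM_i\le2M$. A misallocation costs at least $\frac1{4k}$, and it costs at least $\frac14$ unless two or more agents are high. Hence

$$
M\le4k\,\mathfrak R_T,\qquad M\le4\,\mathfrak R_T+Tk^2p^2/2.\tag{5}
$$

**Lemma 11 (An Audit in Every Block).** *Let $i\le k$, and let $n\le T/2$ be an integer with $\rho:=\sqrt{np}\ge1+128\,\mathbb EM_i$. The probability $\beta$ that $i$ is audited during $I=\{T-2n+1,\dots,T-n\}$ is at least $1/42$.*

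*Proof.* We use the following notation.

- $X_t$ indicates that $i$ is high in round $t$, and $O_t=o_t\mathbf 1[i_t=i]$.
- $\mathcal F_t$ is generated by $(X_r,O_r)_{r\le t}$, all of which $i$ observes.
- $U$ is $i$'s total utility, and $G_t$ is the part collected after round $t$.
- $U^*=\sum_tu_{t,i}\mathbf 1[i_t^*=i]$ and $\Delta=U-U^*$, so $|\Delta|\le M_i$.

*A one-round deviation.* Fix $t$ and an atom $E$ of $\mathcal F_{t-1}$ of positive probability. Write $\mathbb E_x$ for the equilibrium expectation given $E$ and $X_t=x$. Consider the deviation in which, on $E\cap\{X_t=0\}$, agent $i$ acts from then on as if $u_{t,i}$ had been $h_i$.

Couple this play with equilibrium play given $E\cap\{X_t=1\}$, using the same values for all other utilities and random seeds. The round-$t$ allocation and audit decision agree. If $O_t=0$, all later allocations agree too. If $O_t=1$, the deviator's later utility is still nonnegative. The deviation is unprofitable, so

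$$\mathbb E_0U\ge\mathbb E_1[U-O_tG_t]-\big(h_i-\tfrac14\big).$$

By independence, $\mathbb E_1U^*-\mathbb E_0U^*=h_i(1-p)^{k-i}\ge h_i-\frac18$. Therefore

$$\mathbb E_1[O_tG_t]\ge\tfrac18+\mathbb E_1\Delta-\mathbb E_0\Delta .$$

Multiplying by $p(1-p)$ and using $1-p\ge\frac78$ gives

$$
\mathbb E[O_tG_t\mid\mathcal F_{t-1}]\ge\frac{7p}{64}+\mathbb E[(X_t-p)\Delta\mid\mathcal F_{t-1}].\tag{6}
$$

*Summing over the block.* For $t\in I$, let $S_t=\sum_{r\in I,\,r\le t}(X_r-p)$. Let $J_t$ indicate that $O_r=0$ and $|S_r|\le2\rho$ for all $r\in I$ with $r<t$. Then $J_t$ is $\mathcal F_{t-1}$-measurable. Kolmogorov's maximal inequality and the definition of $J_t$ give, respectively,

$$\mathbb EJ_t\ge\tfrac34-\beta,\qquad\Big|\sum_{t\in I}J_t(X_t-p)\Big|\le2\rho+1\le3\rho .$$

The sum $\sum_{t\in I}J_tO_t$ is at most $1$ and has mean at most $\beta$. Also $G_t\le M_i+\sum_{r>t}X_r$, where the last sum is independent of $J_tO_t$ and has mean at most $2\rho^2$. So multiplying (6) by $J_t$, summing over $I$ and taking expectations yields

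$$2\rho^2\beta+\mathbb EM_i\ge\tfrac7{64}\rho^2\big(\tfrac34-\beta\big)-3\rho\,\mathbb EM_i .$$

Thus $\frac{135}{64}\beta\ge\frac{21}{256}-\frac{4\,\mathbb EM_i}\rho\ge\frac{13}{256}$, and $\beta\ge\frac{13}{540}>\frac1{42}$. ∎

*Proof of Theorem 8.* The blocks for $n=1,2,4,\dots$ are disjoint. At least $\log_2\frac{Tp}{4(1+128\,\mathbb EM_i)^2}$ of them satisfy the hypotheses of Lemma 11 for agent $i$. Summing over $i\le k$ and applying Jensen's inequality,

$$
\mathfrak B_T\ge\frac k{42}\log_2\frac{Tp}{4(1+256M/k)^2}.\tag{7}
$$

We may assume $R\le T$, since the theorem is otherwise vacuous. Let $\mathfrak R_T\le R$, and consider two choices of $p$.

- For $p=\frac1{8k}$, (5) gives $M\le4kR$. The fraction in (7) is at least $T/(32\cdot1025^2\,kR^2)$.
- For $p=\frac1{8k}\sqrt{R/T}$, (5) gives $M\le5R$. The fraction is at least $\sqrt{k^2T/R^3}\,/\,(32\cdot1281^2)$.

Both numerical constants are below $2^{26}$. Choose the $p$ that gives the larger bound. ∎

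## Appendix B: Trading Regret for Audits (Theorem 9)

### B.1 The Mechanism

Round 1 allocates nothing. After every round, each agent announces a profile of $K$ distributions. The planner adopts the profile named by a strict majority after round 1. Allocation stops forever if there is no such profile, or if it later loses its strict majority. Expectations below use the adopted profile.

Let $\mu_i=\mathbb E[u_i\mathbf 1[i\text{ has the highest utility}]]$. Agent $i$ holds a *promise* $W$, initially

$$W_i^0=\big((T-4K-1)\mu_i-3d-20\big)^+ .$$

An agent with $W_i^0=0$ takes no part in allocations. For every other agent, suppressing the index $i$, define

$$L=\lceil4/\mu_i\rceil,\qquad\theta_0=0,\qquad\theta_l=\mathbb E\max(u_i,\theta_{l-1}),\qquad\theta=\theta_L .$$

The agent passes through three phases.

- Phases 1 and 2 have *caps* $\kappa=1$ and $\kappa=2\theta$, respectively. Each starts by setting a *slack* $D=d$. Each ends as soon as $W<2\kappa$, possibly at once.
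- Phase 3 fixes $x=W/(4\theta)<1$ and provides four tokens, used in succession. Each token has a counter $l$ that starts at $L$. With $a$ tokens in reserve, the promise is $W=x(a\theta+\theta_l)$. After the last token, $W=0$.

**Token step.** In each round, the token holders are examined in index order. A holder whose report exceeds $\theta_{l-1}$ spends the current token and receives the item with probability $x$. The round then ends, and all agents not yet examined keep their states. Otherwise the holder's counter drops by one, and the token expires when it reaches zero.

**Main step.** If no token is spent, let $S$ be the set of agents in phases 1 and 2. For $i\in S$, let $z$ be the highest report in $S\setminus\{i\}$, or $0$ if there is none. Agent $i$ wins if their report ranks first in $S$ and $z\le\kappa$. With expectations taken under truthful reports, put

$$m=\mathbb E[u_i\mathbf 1[i\text{ wins}]],\qquad r=\mathbb E[z\mathbf 1[i\text{ wins}]],\qquad Q=10\kappa W/D^2 .$$

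Each $i\in S$ is updated by one of two rules.

- **Price rule ($Q\le1$).** Do not audit $i$. With $\xi=z\mathbf 1[i\text{ wins}]-r$, replace $(W,D)$ by $(W-m-\xi,\ D+\xi)$.
- **Audit rule ($Q>1$).** If $i$ wins, audit with probability $z/(W-m)$. If the audit exposes a false report, set $W=0$ and exclude $i$ forever. Otherwise replace $W$ by $W-m$ and keep $D$.

### B.2 Every Promise Is Settled by Round $T$

This subsection holds for arbitrary reports, provided allocation has not stopped.

We have $0\le r\le m\le\kappa\le W/2$, using $m\le\mathbb Eu_i\le\theta$ in phase 2. So the audit probability is at most $1$, and either rule leaves a new promise in $[0,W]$. Under the price rule, $D^2\ge10\kappa W\ge20\kappa^2$. Hence $D>4\kappa$, and the slack stays positive.

In phase 1, $m\ge\mu_i$. For phase 2, note that

$$\theta=\sum_{l<L}\mathbb E(u_i-\theta_l)^+\ge L\,\mathbb E(u_i-\theta)^+ .$$

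The cap costs a truthful agent a win only when $u_i>2\theta$. Therefore

$$m\ge\mu_i-\mathbb E[u_i\mathbf 1[u_i>2\theta]]\ge\mu_i-2\,\mathbb E(u_i-\theta)^+\ge\mu_i-2/L\ge\mu_i/2 .$$

Both rules reduce $W+D$ by $m$, and phase 2 starts with $W<2$. So the three phases take at most

$$\frac{W_i^0+d}{\mu_i},\qquad\frac{2(2+d)}{\mu_i},\qquad4L\le\frac{16}{\mu_i}+4$$

updates, respectively. Agent $i$ misses an update only in round 1 and in the at most $4(K-1)$ rounds in which a rival spends a token. The total is at most $(W_i^0+3d+20)/\mu_i+4K+1=T$. Hence $W=0$ after round $T$.

### B.3 Equilibrium and Regret

Let every agent always announce the true profile. Agents report truthfully unless a false profile is in force, in which case they report $1$.

If a false profile is in force, allocation stops after the current round whatever one agent announces. Reporting $1$ maximizes the chance of receiving this last item, so the prescribed play is optimal. At all other histories, a unilateral change of announcement either has no effect or stops allocation.

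Now suppose the true profile is in force and the rivals are truthful. We show that current utility plus the next promise has mean at most $W$, with equality for a truthful report. Whether $i$ is reached in the round depends only on the rivals, and if $i$ is not reached then nothing changes. Otherwise there are three cases.

- *Token step.* Spending yields $xa\theta+xu_i$, and waiting yields $xa\theta+x\theta_{l-1}$. Truth selects the larger, whose mean is $x(a\theta+\theta_l)=W$.
- *Price rule.* The payoff is $(u_i-z)\mathbf 1[i\text{ wins}]+W-m+r$. Truth maximizes it for every choice of rival reports, and its mean is then $W$.
- *Audit rule.* Truth yields $u_i\mathbf 1[i\text{ wins}]+W-m$, with mean $W$. A false report yields $(u_i-z)\mathbf 1[i\text{ wins}]+W-m$ in expectation over the audit. This is no larger, by the previous case and $z\ge0$.

Since $W=0$ at the end, backward induction shows that truth is optimal and has value $W$. So the profile is a PBE with welfare $\sum_iW_i^0$. As $\sum_i\mu_i=\mathbb E\max_iu_i\le1$,

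$$\mathfrak R_T\le4K+1+K(3d+20)\le28Kd .$$

### B.4 Number of Audits

Fix an agent and one of the first two phases. We use the potential $\Phi=\ln(1+Q)$, with primes denoting updated values.

Under the price rule, $\mathbb E\xi=0$, $\mathbb E\xi^2\le\kappa m$ and $\xi/D\ge-\frac14$. We also have $(1+y)^{-2}\le1-2y+5y^2$ for $y\ge-\frac14$. Since $0\le W-m-\xi\le W$, it follows that

$$
\mathbb E\frac{W-m-\xi}{(1+\xi/D)^2}\le W-m+\Big(\frac2D+\frac{5W}{D^2}\Big)\kappa m\le W .
$$

The last step uses $D>4\kappa$ and $Q\le1$. Thus $\mathbb EQ'\le Q$, and $\mathbb E\Phi'\le\Phi$ by concavity.

Under the audit rule, $Q'=Q(1-m/W)$ and $Q>1$. So

$$\Phi-\Phi'\ge\frac{Q-Q'}{1+Q}\ge\frac m{2W}.$$

The probability that the agent is audited in this update is $r/(W-m)\le2m/W\le4(\Phi-\Phi')$.

The expected number of audits in a phase is therefore at most four times its initial potential. A nonempty phase starts with $\kappa\le1$, $W\le T\mu_i$ and $D=d$. Phase 3 has no audits. By concavity,

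$$
\mathfrak B_T\le8\sum_i\ln\Big(1+\frac{10T\mu_i}{d^2}\Big)\le8K\ln\Big(1+\frac{10T}{Kd^2}\Big).
$$

This proves Theorem 9. ∎
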